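# Modules identification down to the detectability threshold by dynamical clustering of chaotic oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamical clustering finds the modules of a network from the way in which coupled oscillators lose synchrony. We give a version that provably detects any fixed number of planted modules in sparse networks, everywhere above the Kesten–Stigum threshold. It works for $x$-coupled Rössler oscillators, and for every smooth oscillator whose master stability function decreases somewhere. We also determine when the usual weighting by edge betweenness works. It has a sharp threshold at average degree $\exp\big(2\sqrt{\log(1/\theta)\log N}\big)$, where $\theta$ measures the strength of the modules. The new algorithm needs only average degree above $1/\theta^2$.

**Keywords:** networks, dynamical clustering, synchronization, edge betweenness

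## Introduction

Many networks split into *modules*, groups of nodes that are linked more often to each other than to the rest. Methods for finding them are usually compared by their *sensitivity*, the fraction of nodes they classify correctly on random trial networks with planted modules.

The *dynamical clustering* (DC) method of Boccaletti et al. [1] places an oscillator on each node. It weights each link by a power $l_{ij}^\alpha$ of its load, or edge betweenness [2, 3], and lowers $\alpha$ until synchrony breaks. Pluchino, Latora, Rapisarda and Boccaletti [4] ran it with chaotic Rössler oscillators. Their simulations suggested that DC tolerates a change of oscillator. However, on four modules with average degree 16, its sensitivity dropped sharply once a node had on average more than $z_{out}=5$ external links.

The limits of the problem are now much better understood. For average degree $d$ and module strength $\theta$, efficient algorithms beat chance above the Kesten–Stigum threshold $d\theta^2=1$ [5, 6]. One of them uses the Bethe Hessian [7, 8], for which Dong and McKenzie recently completed the proof [9, 10]. With independently drawn module labels, no algorithm beats chance below the threshold for two modules [11], nor for three or four modules when $d$ is large [12].

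Less is known for methods based on synchronization. Their relation to Laplacian eigenvectors is described in [13, 14], and linear averaging is analyzed in [15]. McRae [16] proved a landscape theorem by which phase oscillators with signed couplings recover two modules exactly at the optimal logarithmic degree. We know of no earlier proof that an oscillator network reaches the Kesten–Stigum threshold at bounded degree. For loads, the closest works we know give approximate expected node betweenness [17] and the density of the metric backbone [18] in block models.

In this paper we prove two results. Theorem 1 shows that DC with new weights reaches the Kesten–Stigum threshold, for any number of modules and a very general oscillator. Its spectral input is [9, 10]. Theorem 3 gives the sharp threshold of the load weighting, and rests on an expansion of edge betweenness precise enough to see the modules. All results concern the limit $N\to\infty$, and no simulations are used.

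## Dynamics of identical oscillators on a weighted trial network

Fix $q\ge2$ and $0<\theta<1$. A trial network has $N$ nodes in $q$ modules of equal size, and $c_i$ is the module of node $i$. Pairs are linked independently with probabilities
$$p_{ij}=\frac dN\big(1+\theta\psi(c_i,c_j)\big),\qquad \psi(a,b)=q\mathbf 1_{a=b}-1. \tag{1}$$
Thus $z_{out}=d(1-\theta)(q-1)/q$. We will often use
$$\sum_b\psi(a,b)=0,\qquad \frac1q\sum_b\psi(a,b)\psi(b,c)=\psi(a,c). \tag{2}$$
Let $A$ be the adjacency matrix, $k_i$ the degrees and $D=\mathrm{diag}(k_i)$. "Whp" means with probability tending to one.

Each node carries a system $\dot{\mathbf x}=\mathbf F(\mathbf x)$ in $\mathbb R^m$, with $\mathbf F$ of class $C^2$, coupled through a real $m\times m$ matrix $E$. The Rössler system of [4] has
$$\mathbf F=\big(-y-z,\;x+0.165y,\;0.2+z(x-10)\big),\qquad E=\mathrm{diag}(1,0,0).$$
Let $\rho$ be any ergodic invariant probability measure with compact support, for example one on a chaotic attractor. Along an orbit $\mathbf s(t)$, define
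$$\dot M_t=\big(D\mathbf F(\mathbf s(t))-\kappa E\big)M_t,\quad M_0=I,\qquad \Lambda(\kappa)=\inf_{t>0}\frac1t\int\log\|M_t(\kappa)\|\,d\rho .$$
This is the master stability function [19]. By Kingman's theorem, $t^{-1}\log\|M_t(\kappa)\|\to\Lambda(\kappa)$ almost surely for each $\kappa$. Along $t=2^j$, the function $\Lambda$ is a finite decreasing limit of continuous subharmonic functions of $\kappa\in\mathbb C$. It is therefore subharmonic, as in [20], and in particular upper semicontinuous.

Call a real number $\nu$ a *descent point* if $\Lambda(\nu+u)<\Lambda(\nu)$ for all small $u>0$. Whenever $\kappa_1<\kappa_2$ and $\Lambda(\kappa_1)>\Lambda(\kappa_2)$, the largest maximizer of $\Lambda$ on $[\kappa_1,\kappa_2]$ is a descent point. This covers the following cases.

- If $\mathrm{tr}\,E>0$, a descent point exists. Indeed Liouville's formula gives $m\Lambda(\kappa)\ge\int\mathrm{tr}\,D\mathbf F\,d\rho-\kappa\,\mathrm{tr}\,E$, so $\Lambda\to\infty$ as $\kappa\to-\infty$. **This includes the Rössler system, with no numerical assumption.**
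- If the oscillator is chaotic and synchronizable, meaning $\Lambda(0)>0>\Lambda(\kappa)$ for some $\kappa>0$, there is a descent point $\nu\ge0$.
- If weak coupling lowers the exponent, then $\nu=0$ is a descent point. This holds for $E=I$. Computed curves indicate it for $x$-coupled Rössler oscillators [21], but we do not use this.

We now define the weights. The Bethe Hessian is $H=(d-1)I+D-\sqrt d\,A$. Put $R=I+\varepsilon D$, with $\varepsilon>0$ a small constant. On the largest component, let $h$ be the eigenvector for the lowest eigenvalue of $Hh=\tilde\lambda Rh$. It is positive by the Perron–Frobenius theorem. On this component set
$$(Gx)_i=\frac1{1+\varepsilon k_i}\sum_{j\sim i}\frac{h_j}{h_i}(x_i-x_j),\qquad \pi_i=\frac{(1+\varepsilon k_i)h_i^2}{h^TRh}.$$
This is the classical ground-state transform, which also underlies the maximal entropy random walk [22]. The equations of motion are
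$$\dot{\mathbf x}_i=\mathbf F(\mathbf x_i)-\sigma E(G\mathbf x)_i-\nu E(\mathbf x_i-\bar{\mathbf x}),\qquad \bar{\mathbf x}=\sum_j\pi_j\mathbf x_j, \tag{3}$$
where $\nu$ is a descent point. For $\nu=0$ the coupling is diffusive, has positive weights and acts only along links.

The algorithm sweeps the coupling strength and then selects by a score, which plays the role of the modularity in [4].

1. Draw $\lceil\log N\rceil$ independent uniform values $\sigma\in(0,1)$.
2. For each value make $q-1$ runs of (3), up to time $T=C_1\log N$. Start from $\mathbf x_i(0)=\mathbf s(0)+N^{-C_2}\boldsymbol\xi_i$, with fresh independent standard Gaussian vectors $\boldsymbol\xi_i$.
3. Record each of the $m$ coordinates of $\mathbf x_i(T)-\bar{\mathbf x}(T)$ as a vector indexed by the nodes. Call these vectors *patterns*.
4. In the span of the patterns, choose the $(q-1)$-dimensional subspace $\mathcal W$ with the least score $\max_{x\in\mathcal W}\langle x,Gx\rangle_\pi/\langle x,x\rangle_\pi$. This is an eigenvalue problem of size $O(\log N)$.
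5. Output $\mathcal Y=\{(h_ix_i)_i:x\in\mathcal W\}$, extended by zero to the other components.

To obtain a partition, take any $y\in\mathcal Y$ with $\|y\|^2=N$ and clip its entries to $[-K,K]$, getting $y'$. Independently put node $i$ in group 1 or 2 with probabilities $(1\pm y_i'/K)/q$, and in each other group with probability $1/q$.

### Sensitivity on sparse trial networks

Let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $H$, and let $\mathcal V$ be the span of the eigenvectors for $\lambda_2,\dots,\lambda_q$.

**Theorem 1.** *Fix $q,d,\theta$ with $d\theta^2>1$, an oscillator with a descent point $\nu$, and $\tau>0$. There are constants $\varepsilon,C_1,C_2$ such that, for $\rho$-almost every $\mathbf s(0)$, whp every unit vector of $\mathcal Y$ is within distance $\tau$ of $\mathcal V$. For small $\tau$ and a suitable constant $K$, the sensitivity is whp at least $1/q+c$, with $c>0$ independent of $N$.*

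For $q=4$ and $d=16$ we have $\theta=1-z_{out}/12$, so the condition is $z_{out}<9$.

We use the following results of Dong and McKenzie, namely the outlier count of [9] and the outlier eigenspace theorem of [10]. Let $\mathcal X$ be the space of vectors that have zero sum and are constant on each module. If $d\theta^2>1$, there are constants $\chi_1>\chi_2>0$ and $c_0>0$ such that whp
$$\lambda_1=-\chi_1+o(1),\qquad \lambda_2,\dots,\lambda_q=-\chi_2+o(1),\qquad \lambda_{q+1}\ge-o(1), \tag{4}$$
$$\|P_{\mathcal V}x\|\ge c_0\|x\|\quad\text{for all }x\in\mathcal X. \tag{5}$$
Here $P$ denotes orthogonal projection.

We also use standard facts about sparse networks. Whp the largest component has diameter $O(\log N)$ and the others have size $O(\log N)$ [23]. First-moment bounds then give three more properties whp. Each small component has at most one cycle. Every set $S$ of nodes spans $O(|S|)$ links. The degrees along any shortest path sum to $O(\log N)$.

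Since $\Lambda$ need not be monotone or continuous, we first find a range of couplings in which it separates slow modes from fast ones.

**Lemma.** *Let $\nu$ be a descent point, $1<\beta_1<\beta_2$ and $u_0>0$. There are a set $U\subset(0,u_0)$ of positive measure and numbers $\Lambda_-<\Lambda_+$ with the following property. For almost every $\mathbf s(0)$ and all large $T$, a subset $U_T\subset U$ of measure at least $|U|/2$ satisfies*
$$\|M_T(\nu+u)\|\ge e^{\Lambda_+T},\qquad \sup_{\beta_1u\le u'\le\beta_2u}\|M_T(\nu+u')\|\le e^{\Lambda_-T}\qquad(u\in U_T).$$

*Proof.* We first claim that, for real $\kappa_0$ and $\epsilon'>0$, the set $\{\Lambda>\Lambda(\kappa_0)-\epsilon'\}$ has positive measure in every interval $(\kappa_0,\kappa_0+r)$.

On the disc of radius $r$ about $\kappa_0$, the function $f=\max\Lambda-\Lambda$ is nonnegative and superharmonic. Its mean over $[\kappa_0,\kappa_0+r/2]$ is at most $Cf(\kappa_0)$, with $C$ absolute. To see this, rescale to the unit disc and use the Riesz decomposition. Harnack's inequality handles the harmonic part. The Green function satisfies $\int_0^{1/2}g(x,w)\,dx\le Cg(0,w)$, by integrability of the logarithm for $|w|\le3/4$ and by Harnack's inequality otherwise. By upper semicontinuity $f(\kappa_0)\to0$ as $r\to0$, so Markov's inequality proves the claim.

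Shift $\nu$ to $0$, and shrink $u_0$ so that $\Lambda<\Lambda(0)$ on $(0,u_0]$. The maximum of $\Lambda$ on $[u_0/(2\beta_2),u_0]$ is below $\Lambda(0)$. By the claim it is exceeded at some $u_1\in(0,u_0/(2\beta_2))$.

Let $u_*$ be the largest maximizer of $\Lambda$ on $[u_1,u_0]$. Then $u_*<u_0/(2\beta_2)$. Put $J=[(1+\beta_1)u_*/2,\,u_0]$ and choose
$$\max_J\Lambda<\Lambda_-<\Lambda_+<\Lambda(u_*).$$
Let $U$ consist of those $u$ with $\Lambda(u)>\Lambda_+$ that are close enough to $u_*$ for $[\beta_1u,\beta_2u]\subset J$. It has positive measure by the claim. The theorems of Kingman and Fubini now give the lower bound.

For each $\kappa\in J$, some $t_0$ satisfies $t_0^{-1}\int\log\|M_{t_0}(\kappa)\|d\rho<\Lambda_-$. By continuity this persists when the norm is replaced by its supremum over a small neighborhood of $\kappa$. The logarithm of that supremum is subadditive in time. Kingman's theorem and a finite cover of $J$ give the upper bound. ∎

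*Proof of Theorem 1.*

**Step 1: the spectrum of $G$.** The links of a component with at most one cycle can be oriented with out-degrees at most one. Summing $2\sqrt d\,x_ix_j\le dx_i^2+x_j^2$ over links $i\to j$ shows that $H\succeq0$ there. So the eigenvectors with negative eigenvalues live on the largest component.

Since every set $S$ spans $O(|S|)$ links, the whole network can be oriented with bounded out-degrees. Summing $2\sqrt d\,x_ix_j\le2dx_i^2+x_j^2/2$ gives $H\succeq D/2-CI$. Therefore
$$x^THx\le0\quad\Longrightarrow\quad x^TDx\le 2C\|x\|^2. \tag{6}$$
Let $\tilde\lambda_1\le\tilde\lambda_2\le\dots$ be the eigenvalues of $H$ relative to $R$ on the largest component. The min–max principle, $R\succeq I$ and (6) give
$$\lambda_j\le\tilde\lambda_j\le\lambda_j+O(\varepsilon)\quad(j\le q),\qquad \tilde\lambda_{q+1}\ge-o(1). \tag{7}$$

Write $hx$ for the entrywise product. The equation for $h$ gives
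$$(H-\tilde\lambda_1R)(hx)=\sqrt d\,R\,(h\,Gx). \tag{8}$$
Hence $G$ is self-adjoint in $\ell^2(\pi)$, with eigenvalues $g_j=(\tilde\lambda_j-\tilde\lambda_1)/\sqrt d$ and orthonormal eigenvectors $\phi_j$, where $\phi_1=1$. Its diagonal entries are
$$G_{ii}=\frac1{\sqrt d}\Big(\frac{d-1+k_i}{1+\varepsilon k_i}-\tilde\lambda_1\Big).$$
They are bounded independently of $N$, and so is the norm of $G$ on $\ell^\infty$. This is the purpose of $R$. For small fixed $\varepsilon$ we obtain constants $0<\Gamma_1<\Gamma_2<\Gamma_3<\Gamma_4$ with
$$g_2,\dots,g_q\in[\Gamma_1,\Gamma_2],\qquad g_j\in[\Gamma_3,\Gamma_4]\quad(j>q).$$
The bound on $G_{ii}$ also gives $h_j/h_i\le C'e^{\varepsilon k_i}$ on every link. Multiplying along shortest paths, we get $\pi_{\min}\ge N^{-O(1)}$.

**Step 2: linearization.** As long as $\max_i|\mathbf x_i-\mathbf s|\le1$, the linear part of (3) is bounded in the maximum norm and the remainder is quadratic, uniformly in $N$ and $\sigma$. Whp all $|\boldsymbol\xi_i|\le\log N$. If $C_2$ is large compared with $C_1$, Gronwall's inequality gives
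$$N^{C_2}\big(\mathbf x_i(T)-\bar{\mathbf x}(T)\big)=\sum_{j\ge2}\phi_j(i)M_T(\nu+\sigma g_j)\boldsymbol\zeta_j+O\big(N^{C''C_1-C_2}\log^2N\big), \tag{9}$$
where $\boldsymbol\zeta_j=\sum_i\pi_i\phi_j(i)\boldsymbol\xi_i$.

**Step 3: the patterns contain every module mode.** Apply the Lemma with $\beta_1=\Gamma_3/\Gamma_2$, $\beta_2=\Gamma_4/\Gamma_1$ and $u_0=\Gamma_1$. Fix $2\le j\le q$. Each draw has $\sigma g_j\in U_T$ with probability at least $|U|/(2\Gamma_2)$, so whp some draw does. For that $\sigma$, the matrix $M=M_T(\nu+\sigma g_j)$ has norm at least $e^{\Lambda_+T}$. The matrices of all modes beyond the $q$-th have norm at most $e^{\Lambda_-T}$.

Choose a unit vector $\mathbf e$ with $|M^T\mathbf e|=\|M\|$, and take the scalar product of (9) with $\mathbf e$ in each of the $q-1$ runs. Some linear combination of the results, with a unit coefficient vector, cancels the other $q-2$ module modes in the sum. Its coefficients depend on the seeds only through the $\boldsymbol\zeta_{j'}$ of those modes.

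The covariance matrix $\big(\sum_i\pi_i^2\phi_j(i)\phi_{j'}(i)\big)_{j,j'}$ is at least $\pi_{\min}I$. So, given those $\boldsymbol\zeta_{j'}$, the coefficient of $\phi_j$ in the combination is Gaussian with variance at least $\pi_{\min}\|M\|^2$. Whp its modulus is at least $N^{-1}\sqrt{\pi_{\min}}\,e^{\Lambda_+T}$.

The modes beyond the $q$-th have total $\ell^2(\pi)$ norm $O(e^{\Lambda_-T}\log N)$. Choose $C_1$ so that this is negligible in comparison. Then choose $C_2$ so that the error in (9) is negligible too. Each of $\phi_2,\dots,\phi_q$ is now within $o(1)$ of the span of the patterns. As $G$ is bounded, $\mathcal W$ has score at most $g_q+o(1)$.

**Step 4: a low score forces closeness to $\mathcal V$.** Let $y\in\mathcal Y$, and normalize $\|y\|=\|h\|=1$. By (4), (7) and (8),
$$y^THy\le-\chi_2+O(\varepsilon)+o(1).$$
Also $h^THh\le\lambda_1+O(\varepsilon)$, so $h$ is within $O(\sqrt\varepsilon)$ of the lowest eigenvector $v_1$ of $H$. Patterns have zero $\pi$-mean, so $y^TRh=0$. By (6) and the Cauchy–Schwarz inequality, $\langle y,h\rangle=-\varepsilon y^TDh=O(\varepsilon)$. Hence $\langle y,v_1\rangle^2=O(\varepsilon)$, and (4) gives
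$$y^THy\ge-\chi_2\|P_{\mathcal V}y\|^2-O(\varepsilon)-o(1).$$
Thus $\|P_{\mathcal V}y\|^2\ge1-O(\varepsilon)-o(1)$. Taking $\varepsilon$ small proves the first assertion.

**Step 5: the partition.** Since $\dim\mathcal X=\dim\mathcal V$, inequality (5) also holds with the two spaces exchanged. For small $\tau$ we get $\|P_{\mathcal X}y\|\ge c_0\|y\|/2$. With $\|y\|^2=N$, the means of $y$ over some two modules therefore differ by at least $c_0/2$.

Clipping changes each mean by at most $q/K$, so for $K=8q/c_0$ a difference of $c_0/4$ remains. Match groups 1 and 2 to these two modules. The expected sensitivity is then at least $1/q+c_0/(4Kq^2)$, and Hoeffding's inequality completes the proof. ∎

### Loads on the links of a trial network

We now turn to the weights of [1, 4]. Let $n_{st}$ be the number of shortest paths between $s$ and $t$. The load $l_{uv}$ is the sum, over unordered pairs $\{s,t\}$, of the fraction of these paths that use the link $uv$.

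From here on $q$ and $\theta$ are fixed, and
$$(\log N)^{C_*}\le d\le N^{o(1)}, \tag{10}$$
where $C_*$ is a large constant. The notation $\tilde O$ hides a fixed power of $\log N$, with an exponent independent of $C_*$. Let $L$ be the integer for which
$$\mu:=d^L/N\in[d^{-3/4},d^{1/4}).$$
Then $L=\log N/\log d+O(1)\to\infty$. Put
$$\delta_v=k_v/d-1,\qquad \eta=d^{-3/4}+\theta^{L/2}d^{-1/2}.$$

**Proposition 2.** *Under (10), whp every link satisfies*
$$l_{uv}=l_0\big[1+\beta(\delta_u+\delta_v)-\gamma\,\psi(c_u,c_v)+\tilde O(\eta)\big]. \tag{11}$$
*Here $l_0\sim NL/d$, $\beta\to1$ and $\gamma$ are deterministic, and*
$$\gamma=\theta^{2L-1}\big[1-e^{-\mu}-\mu e^{-\mu}+\theta\mu e^{-\mu}+\theta^2e^{-\mu}+o(1)\big]\asymp\theta^{2L}.$$

So a signal of size $\theta^{2L}$ from the modules competes with a noise of size $d^{-1/2}$ from the degrees.

*Proof.* Each use of a Chernoff or Bernstein bound below fails with probability at most $N^{-10}$, given the earlier estimates. All of them therefore hold together whp. In particular $\delta_v=\tilde O(d^{-1/2})$ for all $v$. It follows that the set $S_j(s)$ of nodes at distance $j\le L$ from $s$ has at most $2d^j$ elements.

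**Step 1: $n_{st}=\tilde O(1)$ at distances up to $L-1$.** Let $n(j)$ be the maximum of $n_{st}$ at distances up to $j$, and let $r=\lfloor L/5\rfloor$. A ball of radius $2r$ has at most $N^{2/5+o(1)}$ nodes. It contains more than 10 links outside its search tree with probability at most $N^{-11/5+o(1)}$. Two paths with the same ends differ by an element of the cycle space, so whp $n(2r)\le2^{10}$.

Now let $2r<j\le L-1$, and reveal the links touching the balls of radius $r-1$ about $s$ and $t$. If $s$ and $t$ are at distance $j$, each shortest path has a middle segment of $j-2r$ unrevealed links from $S_r(s)$ to $S_r(t)$. The expected number of such segments is at most $4qd^j/N\le1$. So the probability of finding $\lceil\log N\rceil$ disjoint ones is at most $1/\lceil\log N\rceil!\le N^{-10}$.

A maximal disjoint family thus covers at most $L\log N$ nodes. Every shortest path meets one of these nodes within distance $j-r$ of both ends. Hence $n(j)\le L\log N\cdot n(j-r)^2$, and four iterations prove the claim.

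**Step 2: growth of the layers.** Fix a root $s$ and reveal the layers $S_j=S_j(s)$ in turn. Take $v\in S_i$ with $0\le i\le L/2+1$. Let $w_v(x)$ count the paths from $v$ to $x$ that move out one layer at each step. Then $w_v(x)\le w_s(x)=n_{sx}$. Call $x$ *simple* if $n_{sx}=1$. We claim the following for $i<j\le L$.

(a) For each module $c$,
$$\sum_{x\in S_j,\;c_x=c}w_v(x)=(1+\delta_v)\frac{d^{j-i}}q\Big[1+\theta^{j-i}\psi(c_v,c)+\tilde O\big(d^{-3/4}+\theta^{j-i}d^{-1/2}\big)\Big].$$
After summing over $c$, the relative error is $\tilde O(d^{-3/4})$.

(b) If $v$ is simple, the non-simple nodes carry a fraction $\tilde O(d^{-3/4}+d^j/N)$ of the weight $w_v$ in $S_j$.

(c) If $v$ is simple and $j\le L/2+1$, the mean of $\delta_x$ over the simple $x\in S_j$ with $w_v(x)=1$ is $\tilde O(d^{-3/4})$.

For (a), note that $v$ has $\tilde O(1)$ neighbors in $S_{i-1}$ by Step 1. It has at most $\log N$ neighbors in $S_i$, since their expected number is $o(1)$. Its neighbors in $S_{i+1}$ therefore have module counts
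$$\frac{k_v}q\big(1+\theta\psi(c_v,c)\big)+e_c+\tilde O(1),\qquad \sum_ce_c=0,\quad e_c=\tilde O(\sqrt d).$$
Each later step multiplies the vector of module weights by $d\Theta$, where $\Theta_{bc}=(1+\theta\psi(b,c))/q$, up to an entrywise relative error $\tilde O(d^{-3/4})$. Indeed only a fraction $O(d^{-3/4})$ of the nodes has been reached, and Bernstein's inequality applies with summands $\tilde O(1)$ and mean at least of order $d^2$. These relative errors accumulate additively, to first order, because $\Theta$ is positive. Since $\Theta$ fixes constants and multiplies zero-sum vectors by $\theta$, (a) follows.

For (b), all but $\tilde O(1)$ neighbors of $v$ are simple nodes of $S_{i+1}$. Let $\mathcal K$ be the set of simple descendants of $v$ in a layer $S_{j'}$, with $j'>i$. An unreached node $t$ has exactly one neighbor in $S_{j'}$, lying in $\mathcal K$, with probability at least $(1-O(d^{j'+1}/N))\sum_{x\in\mathcal K}p_{xt}$. These events are independent over $t$, and each makes $t$ a simple descendant. Apply the Chernoff bound at each layer and compare with the total in (a).

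For (c), we have $|\mathcal K|\ge d/2$. The number of links from $\mathcal K$ to the next layer is then $d|\mathcal K|(1+\tilde O(d^{-3/4}))$. Each node of $\mathcal K$ has only $\tilde O(1)$ other links.

**Step 3: the last two layers.** Let $\ell\in\{L,L+1\}$, and condition on the exploration up to $S_{\ell-1}$. For an unreached node $t$ put
$$Y=\sum_{x\in S_{\ell-1}}A_{xt}n_{sx},\qquad Z=\sum_{x\in S_{\ell-1}}A_{xt}w_v(x).$$
Then $t\in S_\ell$ exactly when $Y>0$, and in that case $w_v(t)/n_{st}=Z/Y$. By (a) and (2),
$$\mathbb EZ=\frac{d^{\ell-i}}N(1+\delta_v)\big[1+\theta^{\ell-i}\psi(c_v,c_t)+\tilde O(\eta)\big].$$
The case $v=s$, $i=0$ gives $\mathbb EY$. We show that, for simple $v$,
$$\mathbb E[Z/Y;\,Y>0]=\mathbb P(Y>0)\,\frac{\mathbb EZ}{\mathbb EY}\,\big(1+\tilde O(d^{-3/4})\big), \tag{12}$$
and that the upper bound in (12) holds for every $v$.

Let $Y_{-x}$ omit the term of $x$. Put $\omega_x=\mathbb E(n_{sx}+Y_{-x})^{-1}$ and $\omega=\mathbb E(1+Y)^{-1}$. Then
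$$\mathbb E[Z/Y;\,Y>0]=\sum_xw_v(x)p_{xt}\omega_x,\qquad \mathbb P(Y>0)=\sum_xn_{sx}p_{xt}\omega_x,$$
$$\mathbb E(n_{sx}+Y)^{-1}\le\omega_x\le\omega/(1-p_{xt}).$$
It suffices to show that the weighted mean of $\omega_x/\omega$ in each sum is at least $1-\tilde O(d^{-3/4})$. Recall that all $p_{xt}$ are of order $d/N$. For $\ell=L$ the bound follows from (b), because $\omega_x\ge\omega$ for simple $x$.

For $\ell=L+1$, Step 1 and a Chernoff bound on the number of neighbors in $S_{L-1}$ give $n_{sx}=\tilde O(1+\mu)$ on $S_L$. By (b), both weighted means of $n_{sx}-1$ are then $\tilde O(\mu)$. Moreover $\mathbb EY\asymp d\mu$ and $d\mu/(1+\mu)\ge d^{1/4}/2$, so $\mathbb P(Y<\mathbb EY/2)\le N^{-10}$. Therefore
$$\omega-\omega_x\le(n_{sx}-1)\,\mathbb E(1+Y)^{-2}=O\Big(\frac{n_{sx}-1}{d\mu}\Big)\,\omega .$$
This proves (12). It also shows that all distances are at most $L+1$.

For $\ell=L$, (a) and (b) give
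$$\mathbb P(Y=0)=\exp\big[-\mu(1+\delta_s)(1+\theta^L\psi(c_s,c_t))\big]+\tilde O(\eta).$$
Up to the same error, this is the fraction of module $c_t$ that lies in $S_{L+1}$. Accordingly, define
$$f_L(\delta,\psi)=\frac{1-e^{-\mu(1+\delta)(1+\theta^L\psi)}}{(1+\delta)(1+\theta^L\psi)},\qquad f_{L+1}(\delta,\psi)=\frac{e^{-\mu(1+\delta)(1+\theta^L\psi)}}{(1+\delta)(1+\theta^{L+1}\psi)}.$$
As $\psi$ takes only two values, we can write $f_\ell(0,\psi)=P_\ell-B_\ell\psi$ exactly. The derivatives of $e^{-\mu x}$ near $x=1$ are bounded uniformly in $\mu$. Taylor's theorem therefore gives
$$f_\ell(\delta,\psi)=P_\ell-B_\ell\psi+J_\ell\delta+O(\delta^2+\theta^L|\delta|),$$
where $P_\ell$ and $J_\ell$ are $O(1)$, $P_L+P_{L+1}=1+O(\theta^L)$, and
$$B_L=\theta^L(1-e^{-\mu}-\mu e^{-\mu})+O(\theta^{2L}),\qquad B_{L+1}=\theta^L(\mu+\theta)e^{-\mu}+O(\theta^{2L}).$$

The ratios $Z/Y$, taken as zero when $Y=0$, lie in $[0,1]$ and are independent over $t$. Their sum has mean $O(Nd^{-i})$, and $Nd^{-i}\ge N^{1/2-o(1)}$. Bernstein's inequality, (12) and (2) now give, for simple $v$,
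$$\sum_{t\in S_\ell}\frac{w_v(t)}{n_{st}}=Nd^{-i}(1+\delta_v)\big[P_\ell-\theta^{\ell-i}B_\ell\psi(c_v,c_s)+J_\ell\delta_s+\tilde O(\eta)\big]. \tag{13}$$
For arbitrary $v$ the left side is $O(Nd^{-i})$.

**Step 4: summing over sources.** Orient each shortest path through the link so that it passes from $u$ to $v$. Let $l^{a,b}$ be the part of $l_{uv}$ due to paths with $a$ links before $u$ and $b$ links after $v$, and put $\ell=a+b+1$. Since $l^{a,b}\le4d^{a+b}$, the terms with $\ell\le L-1$ total $(N/d)\tilde O(d^{-3/4})$.

Let $\ell\in\{L,L+1\}$. By reversing paths we may assume $a\le b$, so $a\le L/2$. Then $l^{a,b}$ is the sum of $n_{su}$ times the left side of (13), with $i=a+1$, over the sources $s$ at distance $a$ from $u$ and $a+1$ from $v$.

For $a\ge1$, apply Step 2 with root $v$ and starting node $u$, for which $w_u(s)=n_{su}$. By (b), the sources with $n_{sv}>1$ contribute $(N/d)\tilde O(d^{-3/4})$. The other sources number $(1+\delta_u)d^a(1+\tilde O(d^{-3/4}))$. Over them, $\psi(c_v,c_s)$ has mean $\theta^a\psi(c_u,c_v)+\tilde O(d^{-1/2})$ by (a), and $\delta_s$ has mean $\tilde O(d^{-3/4})$ by (c). Hence
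$$l^{a,b}=\frac Nd\big[P_\ell(1+\delta_u+\delta_v)-\theta^{\ell-1}B_\ell\psi(c_u,c_v)+\tilde O(\eta)\big].$$
For $a=0$ the only source is $u$, and (13) gives the same formula with $J_\ell\delta_u$ in place of $P_\ell\delta_u$. The case $b=0$ is symmetric.

There are $\ell$ pairs $(a,b)$ for each $\ell$. Summing gives (11) with
$$l_0=\frac Nd\sum_\ell\ell P_\ell,\qquad \beta=\frac{\sum_\ell[(\ell-1)P_\ell+J_\ell]}{\sum_\ell\ell P_\ell},\qquad \gamma=\frac{\sum_\ell\ell\,\theta^{\ell-1}B_\ell}{\sum_\ell\ell P_\ell}.$$
These have the stated asymptotics. Apart from its $o(1)$ term, the bracket in the formula for $\gamma$ is a convex combination of $1$, $\theta$ and $\theta^2$, so $\gamma\asymp\theta^{2L}$. ∎

### Sensitivity of the load weighting

In [1, 4], node $i$ gives its neighbor $j$ the weight $l_{ij}^\alpha/\sum_{j'\sim i}l_{ij'}^\alpha$. The purpose of lowering $\alpha$ is to weaken the coupling between modules. The share of that coupling is
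$$\Omega(\alpha)=\frac1N\sum_i\Omega_i(\alpha),\qquad \Omega_i(\alpha)=\frac{\sum_{j\sim i,\;c_j\ne c_i}l_{ij}^\alpha}{\sum_{j\sim i}l_{ij}^\alpha}.$$

**Theorem 3.** *Assume (10), and let $d_*=\exp\big(2\sqrt{\log(1/\theta)\log N}\big)$.*

*(i) If $d\ge d_*(\log N)^{C_*}$, then whp every link between modules has a larger load than every link inside a module. Moreover $\Omega(\alpha_N)\to0$ in probability for some $\alpha_N<0$.*

*(ii) If $d\le d_*(\log N)^{-C_*}$, then*
$$\sup_{\alpha\in\mathbb R}\big|\Omega(\alpha)-z_{out}/d\big|\to0\quad\text{in probability.}$$

In case (i), deleting links in order of decreasing load, without recalculation, exposes the modules exactly, since each module is connected whp. In case (ii), no exponent changes the limiting share of coupling between modules, even if it is chosen after seeing the network.

*Proof.* The ratio of signal to noise, $\Delta=\gamma\sqrt d$, satisfies
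$$\log\Delta=\frac12\log d-\frac{2\log(1/\theta)\log N}{\log d}+O(1)=\frac12\Big(1+\frac{\log d_*}{\log d}\Big)\log\frac d{d_*}+O(1).$$

(i) Here $\Delta$ is at least of order $(\log N)^{C_*/2}$. By (11),
$$\log(l_{uv}/l_0)=\log\big(1-\gamma\psi(c_u,c_v)\big)+\tilde O(d^{-1/2}).$$
The main term is larger on external links by an amount of order $\gamma$, which dominates the error. Take $\alpha_N=-\sqrt{d/\Delta}$. Then $|\alpha_N|\gamma=\sqrt\Delta\to\infty$, so external weights are uniformly negligible against internal ones. Every node has order $d$ internal links, and hence $\Omega(\alpha_N)\to0$.

(ii) Here $\Delta=O((\log N)^{-C_*})$. Thus $\theta^{L/2}=O(d^{-1/8})$ and $\eta=O(d^{-5/8})$. Put $X_j=\sqrt d\,\delta_j$ and $t=\alpha\beta/\sqrt d$. By (11), up to a factor that does not depend on $j$,
$$l_{ij}^\alpha=\exp\big[t\big(X_j+O(\log^{-5}N)\big)\big].$$
Let $\Omega_i^\circ(t)$ be the share computed from the weights $e^{tX_j}$, and let $t_0=\log^4N$. For $|t|\le t_0$ we have $\Omega_i(\alpha)=\Omega_i^\circ(t)+o(1)$ uniformly.

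Call $i$ *regular* if the largest and the smallest $X_j$ among its neighbors are each separated from all the others by at least $\log^{-2}N$. For regular $i$ and $|t|\ge t_0$, both systems of weights put a share $1-o(1)$ on the extreme neighbor. So $\Omega_i(\alpha)=\Omega_i^\circ(\pm t_0)+o(1)$, with the sign of $t$.

Regularity and $\Omega_i^\circ$ depend only on the modules and degrees of the neighbors of $i$. Consider an ideal model in which the numbers of internal and external neighbors are independent Poisson variables with means $d-z_{out}$ and $z_{out}$. In this model the values $k_j-1$ are independent Poisson$(d)$ variables, whatever the modules. For any two nodes, the true data are within total variation $d^{O(1)}/N=N^{-1+o(1)}$ of two independent copies of the model. This follows by exploring to depth two, bounding the chance of meeting a node twice, and approximating binomial variables by Poisson ones.

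In the ideal model, exchangeability gives $\mathbb E\,\Omega_i^\circ(t)=z_{out}/d+o(1)$ for every $t$. So $N^{-1}\sum_i\Omega_i^\circ(t)$ has mean $z_{out}/d+o(1)$ and variance at most $N^{-1+o(1)}$. Whp it is $O(\log N)$-Lipschitz in $t$. Chebyshev's inequality on a grid of spacing $\log^{-2}N$ gives uniform convergence on $[-t_0,t_0]$.

It remains to show that almost all nodes are regular. In the ideal model, whp all the degrees lie in $d\pm\sqrt d\log N$. In that range, the Poisson probabilities of values at most $\sqrt d/\log N$ apart have bounded ratio. If the largest degree $k$ of the other neighbors lies in this range, then
$$\mathbb P\big(k\le k_j\le k+\sqrt d\log^{-2}N\,\big|\,k\big)=O(1/\log N)\;\mathbb P(k_j>k\mid k).$$
At most one neighbor is a strict maximum, so summing over $j$ bounds the probability of a small gap at the top by $o(1)$. The minimum is treated in the same way. By Markov's inequality, whp only $o(N)$ nodes are irregular. ∎

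At bounded degree the load weighting meets a different obstacle. Fix $d>1$ and $g>0$. Then whp, for all $\alpha\le0$, its coupling matrix on the largest component has order $N$ eigenvalues below $g$.

To see this, recall that for each fixed $n$ this component, of size $N'$, whp carries order $N$ disjoint dangling paths of $n$ nodes. The $j$-th link from the free end has load $j(N'-j)$. The Rayleigh quotient of the coupling matrix is $\sum l_{ij}^\alpha(x_i-x_j)^2/\sum l_{ij}^\alpha(x_i^2+x_j^2)$, with both sums over links. It is at most $(3/2)^\alpha$ for the indicator of the last two nodes, and $O(3^{|\alpha|}/n^2)$ for a tent function on the middle third. For large fixed $n$, one of these bounds is below $g$ for every $\alpha\le0$, and the min–max principle applies. By contrast, the matrix $G$ of Theorem 1 has only $q$ eigenvalues below $\Gamma_3$.

## Conclusion

We have shown that:

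(i) with ground-state weights, DC detects any fixed number of planted modules at bounded degree whenever $d\theta^2>1$, which for the parameters of the four-module test means $z_{out}<9$;

(ii) for this algorithm, the independence from the oscillator suggested in [4] is a theorem, valid for every system with a descent point and in particular for $x$-coupled Rössler oscillators;

(iii) in the range (10), load weighting has a sharp threshold at $\log d\sim2\sqrt{\log(1/\theta)\log N}$, a degree larger than every power of $\log N$.

Theorem 1 brings oscillator methods to the threshold of the best spectral methods, and does not lower that threshold. It assumes noiseless dynamics with polynomially small initial perturbations. It guarantees a sensitivity above chance for large $N$, and makes no prediction for $N=128$.
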